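\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gauge independence and device dependence\\ of effective gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The definition of the effective gauge field through the motion of classical
measuring devices is investigated. When the source and the device respond
classically to the fluctuating field, the on-shell effective device action is shown to be
gauge independent at all energies and all loop orders, for devices of finite
strength and with no condition of renormalizability. Every complete family
of devices is then shown to determine a unique gauge independent effective field and an
effective action. At one loop the latter is the Vilkovisky action for a metric
induced by the devices. Finally, all spin components of the one-loop
field measured by point particles are found in closed form. In Yang-Mills
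theory and in Einstein gravity infinitely many of them are nonzero, so that
neither a gauge field nor any finite set of tensor fields describes all the
particles. The effective metric of a point mass is obtained explicitly.
\end{abstract}

\section{Introduction}

The effective action (EA) is the usual tool for following a field beyond the
classical approximation. In a gauge theory its extremal, the mean field, changes
with the gauge condition imposed on the fluctuations, and the change is not a gauge
transformation. Dalvit and Mazzitelli \cite{dm} proposed to look instead at
the motion of a test body, which feels the same fluctuations.
Kazakov and Pronin \cite{kp} made this proposal into a general program. Their main
result states that the leading low-energy logarithms in the effective action of an
infinitely weak classical device do not depend on the gauge parameter, provided the
theory is power-counting renormalizable. They defined the effective field as the one to
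which the device couples classically, and argued that all infinitely weak devices measure
the same field. Higher energies and finite devices were left open.

In these works the device variables are held fixed while the gauge field is
integrated over. We call such a device \emph{frozen}. In Einstein gravity the
cancellation was later found to fail for a frozen scalar field \cite{kp2} and for frozen point
particles \cite{gkp}, although it holds for the one-loop logarithms in background gauges
\cite{dms}. With a quantum source and a quantum observer, cancellations have been verified at one
loop in flat and de Sitter space \cite{mpw}. Two other constructions give gauge independent
fields to all orders, but each needs an extra choice. The Vilkovisky-DeWitt EA \cite{vd} depends on a metric in the space of fields
\cite{odintsov}, and the mean dressed field depends on the dressing \cite{frv,falls}.
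There are also signs that quantum gravitational corrections cannot be absorbed
in a metric: the test body takes part in them however light it is \cite{donoghue}, and
the bending of a massless particle depends on its spin \cite{bending}.

Three questions therefore remain:
\begin{enumerate}
\item Is there a treatment of classical devices in which gauge independence is exact?
\item Do the readings of such devices define an effective gauge field, and an EA, to all orders?
\item Do all devices measure the same field, and if not, what do they measure?
\end{enumerate}

This paper answers them within perturbation theory. The answer to 1.\ is positive once the
device obeys its classical equations in each configuration of the quantum field. None of the
restrictions of \cite{kp} on energy, device strength, gauge condition or renormalizability is then needed.
The answer to 2.\ is also positive, and the metric which is chosen by hand in the
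Vilkovisky-DeWitt construction turns out to be supplied by the devices. The answer to 3.\ is negative
in Yang-Mills theory and in gravity, even for infinitely weak spinless particles that differ only in their motion.
Such particles measure an infinite sequence of fields of increasing spin, and we compute all of them at one loop.

Several ingredients are borrowed. The proof of gauge independence is the standard BRST argument \cite{brst,nielsen}.
Tree diagrams on a world line describe classical recoil in \cite{wqft}, and their survival at large
mass was noticed in \cite{frv}. The fitting used in sec.4 is known in statistics as the
extrinsic mean \cite{stat}. Writing a two-quantum exchange as an angular average goes back to \cite{fs},
and the summed one-loop gravitational amplitude is known \cite{bdh,eikonal,jps}; it serves here as a
check. To our knowledge, the EA of sec.4 and the spin components and effective metric of sec.5 are new.

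In sec.2 we define classical devices. In sec.3 their Slavnov identities are derived. The effective
field is constructed in sec.4, and its dependence on the device is determined in sec.5.
Sec.6 discusses the scope of the results.

\section{The quantum action with classical devices}

We work in Euclidean space and use condensed notation, a comma denoting a functional derivative.
Let $A^a$ stand for all quantum fields, written as bosonic, with action $S(A)$, and let $\phi^i$ be
the variables of a device, with action $\epsilon S_d(A,\phi)$. The number $\epsilon$ is the strength of the device. Both actions are invariant under
\begin{equation}\label{gt}
\delta A^a=D^a_\alpha(A)\,\xi^\alpha,\qquad \delta\phi^i=\tilde D^i_\alpha(\phi)\,\xi^\alpha ,
\end{equation}
where the generators are independent and form a closed algebra. The nilpotent BRST operator $s$
acts on $A$, the ghosts $C,\bar C$ and the auxiliary field $B$, with $sA^a=D^a_\alpha C^\alpha$.
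The gauge is fixed by a term $s\Psi$. The odd functional $\Psi$ may be nonlinear or
noncovariant; we only require that the propagators exist.

As in \cite{kp}, all functional integrals are formal perturbation series, and we assume an
invariant regularization with $\delta(0)=0$ in which their terms exist. Thus
\begin{equation}\label{stokes}
\int dA\,dC\,d\bar C\,dB\; sX=0 .
\end{equation}
The actions may contain arbitrary invariant counterterms. No power counting will be used.

We impose boundary conditions on $\phi$ for which $S_{d,ij}$ is invertible. The transformations (\ref{gt}) are trivial
at the boundary and do not affect these conditions. Let $\phi(A,\zeta)$ be the perturbative solution of
the classical equations with an external force $\zeta$, and put
\begin{equation}\label{I}
S_{d,i}(A,\phi)=\zeta_i,\qquad
I_d(A,\zeta)=\left[S_d(A,\phi)-\zeta_i\phi^i\right]_{\phi=\phi(A,\zeta)} .
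\end{equation}
We write $I_d(A)=I_d(A,0)$.

It is $\epsilon I_d$ that represents a classical device. Indeed, integrate over $\phi$ at fixed $A$.
Each vertex carries a factor $\epsilon$ and each $\phi$-line a factor $1/\epsilon$, so a connected diagram with $n$
loops contributes to the action at order $\epsilon(\hbar/\epsilon)^n$. The classical limit
discards the loops and keeps all the trees, whose sum is $\epsilon I_d$. Freezing the device
discards also the trees with internal lines. These are of the same order in $\epsilon$ and $\hbar$ as
the terms retained. For a gravitating particle $\epsilon$ is the mass, and the statement is simply that
heavy and light bodies fall alike.

The field to be measured is produced by another classical system, of any strength, with reduced action $I_s(A)$.
The generating functional is
\begin{equation}\label{Z}
e^{-W(\epsilon,\zeta)/\hbar}=\int dA\,dC\,d\bar C\,dB\;e^{-\Sigma/\hbar},\qquad
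\Sigma=S+I_s+\epsilon I_d(A,\zeta)+s\Psi ,
\end{equation}
and $\langle\cdots\rangle$ denotes the normalized average with this weight. The part of $W$
due to the device, and the effective device action, are
\begin{equation}\label{Gd}
w(\zeta)=\frac{W(\epsilon,\zeta)-W(0,0)}{\epsilon},\qquad
\Gamma_d(\bar\phi)=w+\zeta_i\bar\phi^i,\qquad \bar\phi^i=-\frac{\delta w}{\delta\zeta_i}.
\end{equation}
Since $\Gamma_{d,i}=\zeta_i$, the effective equations of the device are $\zeta=0$. We call the value
$R_d=w(0)$ of $\Gamma_d$ on their solution the \emph{reading} of the device. As a function of the boundary data it
is the Hamilton-Jacobi function of the effective motion. For an infinitely weak device,
\begin{equation}\label{R}
R_d=\langle I_d(A)\rangle_{\epsilon=0}.
\end{equation}

\section{The Slavnov identities}

\subsection{Derivation}

The bracket in Eq.~(\ref{I}) is stationary in $\phi$, so $I_{d,a}=S_{d,a}$. The invariance of $S_d$ then gives
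\begin{equation}\label{sI}
sI_d=S_{d,a}D^a_\alpha C^\alpha=-S_{d,i}\tilde D^i_\alpha C^\alpha
=-\zeta_i\,\tilde D^i_\alpha(\phi(A,\zeta))\,C^\alpha .
\end{equation}
In the same way $sI_s=0$, and hence $s\Sigma=\epsilon\,sI_d$. Under a change $\delta\Psi$ of the gauge,
$\delta W=\langle s\,\delta\Psi\rangle$. Taking $X=e^{-\Sigma/\hbar}\delta\Psi$ in Eq.~(\ref{stokes}), we find
\begin{equation}\label{dW}
\delta W=\frac{\epsilon}{\hbar}\langle sI_d\;\delta\Psi\rangle=-\epsilon\,\zeta_iY^i,\qquad
Y^i=\frac1\hbar\left\langle\tilde D^i_\alpha(\phi(A,\zeta))\,C^\alpha\,\delta\Psi\right\rangle .
\end{equation}
The variation of $\Gamma_d$ at fixed $\bar\phi$ equals that of $w$ at fixed $\zeta$. Therefore
\begin{equation}\label{slav}
\delta\Gamma_d=-\Gamma_{d,i}\,Y^i,\qquad \delta R_d=0 .
\end{equation}

This answers the first question. \emph{A change of gauge only redefines the
variables in the effective device action, and leaves the reading unchanged. This holds at every order in $\hbar$,
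at all momenta, for any strength of source and device, and whether or not the theory is renormalizable.}

\subsection{Frozen devices}

For an infinitely weak frozen device the same steps give
\[
\delta\langle S_d\rangle=-\frac1\hbar\left\langle S_{d,i}(A,\phi)\,\tilde D^i_\alpha(\phi)\,C^\alpha\,\delta\Psi\right\rangle .
\]
The factor $S_{d,i}$ now fluctuates with $A$ and cannot be taken out of the average. A source
term ${\cal J}_aA^a$ adds a further contribution, since it is not invariant. This is why the negative
results of \cite{kp2,gkp} do not conflict with Eq.~(\ref{slav}).

The change of setting is needed in renormalizable theories too. Take Yang-Mills theory with a
conserved linear source ${\cal J}$, and a frozen Dirac field with conserved current $j$ as the device. To first order in ${\cal J}$
the device action is $j$ and ${\cal J}$ joined by the transverse propagator. Its one-loop logarithm in the
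covariant gauge with parameter $\xi$ is \cite{ps}
\begin{equation}\label{frozen}
\frac1{q^2}\left[1-\frac{\hbar g^2C_A}{16\pi^2}\left(\frac{13}{6}-\frac{\xi}{2}\right)\ln q^2\right],
\end{equation}
where $C_A$ is the adjoint Casimir. So the statement of \cite{kp} cannot be kept in its literal
form.\footnote{In the diagrams giving Eq.~(\ref{frozen}) the device vertex is attached by a single gauge
line. The power counting of \cite{kp} treats only irreducible diagrams.}

\section{The effective gauge field}

\subsection{Definition}

Consider a family of infinitely weak devices, labelled by $d$, with a measure $d\mu(d)$. For functions on the family put
\begin{equation}\label{G}
(f,f')=\int d\mu(d)\,f_d\,f'_d,\qquad {\cal G}_{ab}(A)=(I_{,a},I_{,b}).
\end{equation}
Integrals over $d$ are included in the regularization. By Eq.~(\ref{sI}) the $I_d(A)$ are functions on the space
of gauge orbits. In this section $A^a$ denote coordinates on that space, and $I_s$ is included in
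$S$. Let $A^0$ be the classical solution; $S_{,ab}(A^0)$ is invertible because the propagator exists. We call the family \emph{complete} if
${\cal G}_{ab}(A^0)$ is invertible, so that every change of the field other than a gauge transformation is
detected by some device.

The definition of \cite{kp} asks for a field $\bar A$ with $I_d(\bar A)=R_d$ for all $d$. This
system is in general overdetermined. We require only that the discrepancy have no
component which a change of $\bar A$ could remove:
\begin{equation}\label{normal}
\left(I_{,a}(\bar A),\Delta\right)=0,\qquad \Delta_d=R_d-I_d(\bar A).
\end{equation}
These are the equations of a least-squares fit.\footnote{Only Eq.~(\ref{normal}) is used. The integral
$(\Delta,\Delta)$ need not converge.} We now show that they follow from an EA and have a unique solution.

Let $W[\eta]$ be the functional (\ref{Z}) with the device term replaced by $-(\eta,I(A))$, where $\eta$ is a function on the family. This term is
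invariant, so $W[\eta]$ is gauge independent by the argument of sec.3. Following the pattern of \cite{vd}, define
\begin{equation}\label{Gamma}
\Gamma(\bar A)=W[\eta]+\left(\eta,I(\bar A)\right),\qquad \eta=j^aI_{,a}(\bar A),
\end{equation}
where $j$ makes the right hand side stationary:
\begin{equation}\label{jeq}
\left(I_{,a}(\bar A),\,\langle I\rangle_\eta-I(\bar A)\right)=0 .
\end{equation}

At $\hbar=0$ the average $\langle I\rangle_\eta$ is the value of $I$ at the extremal of $S-(\eta,I)$. For
$j^a={\cal G}^{ab}S_{,b}(\bar A)$ this extremal is $\bar A$ itself, and Eq.~(\ref{jeq}) holds. The Hessian there is
\begin{equation}\label{H}
{\cal H}_{ab}=S_{,ab}-\gamma^c_{ab}S_{,c},\qquad \gamma^c_{ab}={\cal G}^{ce}\,(I_{,e},I_{,ab}),
\end{equation}
which is invertible as a series in $\bar A-A^0$. A variation $\delta j$ moves the extremal by
${\cal H}^{-1}{\cal G}\,\delta j$, and the left hand side of Eq.~(\ref{jeq}) by ${\cal G}{\cal H}^{-1}{\cal G}\,\delta j$.
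This operator is invertible, so Eq.~(\ref{jeq}) determines $j$ uniquely order by order in $\hbar$, and $\Gamma=S+O(\hbar)$.
Consequently $\Gamma$ has exactly one extremal of the form $A^0+O(\hbar)$.

To identify it, differentiate Eq.~(\ref{Gamma}), using stationarity in $j$:
\[
\Gamma_{,a}=\left[{\cal G}_{ab}-\left(I_{,ab},\,\langle I\rangle_\eta-I\right)\right]j^b .
\]
The bracket is ${\cal G}_{ab}+O(\hbar)$. Hence $\Gamma_{,a}=0$ if and only if $j=0$, that is, if and only if Eq.~(\ref{normal}) holds.
All quantities used are scalars or tensors on the space of orbits, so nothing depends on the coordinates chosen there.

This answers the second question. \emph{Every complete family of devices defines, to all orders, an EA which is gauge invariant
and independent of the gauge condition and of the parametrization of the fields. Its extremal is
the unique solution of Eq.~(\ref{normal}), up to gauge transformations.}

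If some field $A^0+O(\hbar)$ reproduces all the readings, it solves Eq.~(\ref{normal}) and so equals $\bar A$.
It is then independent of the measure $\mu$. Conversely, if $\bar A$ is unchanged by all variations of $\mu$, then
$I_{d,a}\Delta_d=0$ for almost every $d$. Thus the effective field is device independent exactly
when $\Delta_d$ vanishes for (almost) all devices sensitive to the field.

\subsection{The one-loop approximation}

Differentiation of Eq.~(\ref{G}) gives
\[
(I_{,e},I_{,ab})=\tfrac12\left({\cal G}_{ea,b}+{\cal G}_{eb,a}-{\cal G}_{ab,e}\right),
\]
so $\gamma^c_{ab}$ is the Christoffel symbol of ${\cal G}$. We may compute $W[\eta]$ in a sharp gauge, where it is
an integral over orbits with the Faddeev-Popov density $\rho(A)$. Since $\Gamma$ is stationary in $j$, the
zeroth-order value of $j$ suffices, and the Gaussian integration yields
\begin{equation}\label{vilk}
\Gamma=S+\frac\hbar2\ln\det\left(S_{,ab}-\gamma^c_{ab}S_{,c}\right)-\hbar\ln\rho+O(\hbar^2).
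\end{equation}
This is the one-loop Vilkovisky action \cite{vd}, with the Faddeev-Popov measure, for the metric ${\cal G}$. Here the
metric is not an additional input: it records which devices are used.

Next expand Eq.~(\ref{R}) about the mean field,
$R_d=I_d(\langle A\rangle)+\frac\hbar2I_{d,ab}S^{ab}+O(\hbar^2)$, where $S^{ab}$ is the inverse of $S_{,ab}(A^0)$. Then
Eq.~(\ref{normal}) gives, to the same accuracy,
\begin{equation}\label{curv}
\bar A^c=\langle A^c\rangle+\frac\hbar2\gamma^c_{ab}S^{ab},\qquad
\Delta_d=\frac\hbar2\left(I_{d,ab}-\gamma^c_{ab}I_{d,c}\right)S^{ab}.
\end{equation}
The bracket is the second fundamental form of the map $A\mapsto I(A)$. It vanishes if the $I_d$ are merely
coordinates on the space of orbits, as the components of a dressed field are \cite{frv,falls}; $\Gamma$ is then the ordinary
Legendre transform for those coordinates. In such a family no reading can be checked against the others. We turn to a family in which they can.

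\section{The device dependence}

\subsection{Point particles}

We treat together pure Yang-Mills theory with a simple compact algebra and Einstein gravity, and denote the spin of the gauge field by
$\ell=1,2$ respectively. We expand about the flat vacuum and use dimensional regularization, $D\to4$.
The device is a particle whose unperturbed world line is $y=b+u\tau$, with $u^2=1$. An index $u$ means contraction with $u$.

For $\ell=1$ we set $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g[A_\mu,A_\nu]$. The particle is infinitely heavy and stays on its line.
Its color variables are a group element $U(\tau)$, with $U(-\infty)=1$, and a charge ${\cal Q}(\tau)$:
\[
S_d=-i\int d\tau\,{\cal Q}\cdot\left(\dot UU^{-1}+gA_u\right)+i\,Q\cdot\ln U(+\infty).
\]
The charge obeys the Wong equation \cite{wong}, and the constant $Q$ fixes its boundary value. On the equations of motion
$U$ is the parallel transporter and only the last term remains. Expanding it,
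\begin{equation}\label{I1}
I_d=-ig\,Q\cdot\int d\tau\left(A_u-\frac g2\left[A_u,\partial_\tau^{-1}A_u\right]+O(A^3)\right),
\end{equation}
where $\partial_\tau^{-1}$ has the kernel $\frac12\,{\rm sgn}(\tau-\tau')$.

For $\ell=2$ we set $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$ and $y=b+u\tau+z(\tau)$. Up to a constant and boundary terms the geodesic action is
\[
S_d=\frac m2\int d\tau\left(-z\cdot\ddot z+h_{\mu\nu}(y)\,\dot y^\mu\dot y^\nu\right).
\]
We require the mean of the initial and final asymptotes to be $b+u\tau$, so that $\partial_\tau^{-2}$ has the kernel
$\frac12|\tau-\tau'|$. To first order $\ddot z={\cal F}$, and
\begin{equation}\label{I2}
I_d=\frac m2\int d\tau\left(h_{uu}+{\cal F}\cdot\partial_\tau^{-2}{\cal F}+O(h^3)\right),\qquad
{\cal F}_\mu=\tfrac12\partial_\mu h_{uu}-\partial_\tau h_{u\mu}.
\end{equation}
The quadratic terms in Eqs.~(\ref{I1}) and (\ref{I2}) contain the color precession and the recoil. With these boundary conditions, inverse powers of a
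frequency are principal values (finite parts), and they are so understood below.

The source is a particle of the same kind, of charge $Q'$ or mass $M$, on the line $y=v\tau$. The reading in the vacuum is scaleless and vanishes.
To first order in the source, Euclidean invariance gives
\begin{equation}\label{K}
R_d=\int\frac{d^Dq}{(2\pi)^D}\,2\pi\delta(u\cdot q)\,2\pi\delta(v\cdot q)\,e^{iq\cdot b}\,K(q^2,\sigma),\qquad \sigma=u\cdot v .
\end{equation}
Reversal of the line shows that $K$ has parity $(-1)^\ell$ in $\sigma$.

As our family we take all lines with the invariant measure; for $\ell=1$, $Q$ runs over an orthonormal basis of the algebra.
Integration over $b$ makes the scalar product (\ref{G}) diagonal in $q$. At fixed $q$ it is $1/|q|$ times a constant multiple of the average over the sphere $u\perp q$.
The functions $A_u(q)$ and $h_{uu}(q)$ vanish on this sphere only for pure gauges, so the family is complete.
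They span the harmonics of spin $J=1$ and $J=0,2$, respectively.

It follows that, to first order in the source and to all orders in $\hbar$, Eq.~(\ref{normal}) splits the Legendre series of $K$ in $\sigma$.
The terms with $J\le\ell$ give $\bar A$, and the others give $\Delta$. A term of spin $J$ has the form
\begin{equation}\label{tower}
\int d\tau\,H^{(J)}_{\mu_1\dots\mu_J}u^{\mu_1}\cdots u^{\mu_J}
\end{equation}
times the mass or charge of the device, with a unique transverse traceless tensor field $H^{(J)}$. These fields depend neither on the gauge nor on the particle used.
It remains to compute them.

\subsection{The two-quantum vertices}

We shall need the tree amplitude $V$ for a particle to absorb two physical quanta of total momentum $q$. Let $e=q/|q|$, $\omega=|q|/2$,
and let $n\perp q$ be a unit vector. The momenta are
\begin{equation}\label{cut}
k_{1,2}=\omega\,(e\pm in),\qquad k_1^2=k_2^2=0 .
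\end{equation}
Take $y^0$ along $e$, $y^3$ along $n$, and $y^i$ along the remaining directions, in which the polarizations lie. Put
\[
f_{1,2}=e^{ik_{1,2}\cdot y},\qquad x=u\cdot n,\qquad T_{ij}=x^2\delta_{ij}+2u_iu_j .
\]
Then $\partial_3f_{1,2}=\mp\omega f_{1,2}$ and $\partial_\tau f_{1,2}=\mp\omega xf_{1,2}$. The amplitude $V$ is the coefficient of $f_1f_2$
in the integrand of $I_d$, evaluated on the solution of the vacuum field equations generated by the two waves.

For $\ell=1$ the waves are $A_i=\varepsilon_{1i}X_1f_1+\varepsilon_{2i}X_2f_2$, with $X_1,X_2$ in the algebra.
At order $f_1f_2$ the only inhomogeneous equation is $\partial_0^2A_3=g[A_i,\partial_3A_i]$, whence
\[
A_3=-\frac{g}{2\omega}\,(\varepsilon_1\cdot\varepsilon_2)\,[X_1,X_2]\,f_1f_2 .
\]
This enters Eq.~(\ref{I1}) through $A_u=xA_3$. The commutator term there contributes
$-g(u\cdot\varepsilon_1)(u\cdot\varepsilon_2)[X_1,X_2]f_1f_2/(\omega x)$. Together they give
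\begin{equation}\label{V1}
V=ig^2\,Q\cdot[X_1,X_2]\;\frac{\varepsilon_1T\varepsilon_2}{|q|\,x}.
\end{equation}

For $\ell=2$ take, with symmetric traceless matrices $E_1,E_2$,
\[
ds^2=e^{2\psi}\left[(dy^0)^2+(dy^3)^2\right]+(e^E)_{ij}\,dy^idy^j,\qquad E=E_1f_1+E_2f_2 .
\]
To second order the Einstein equations reduce to $\partial^2E=0$ and
$\delta_{\mu\nu}\partial^2\psi=-\frac14{\rm tr}(\partial_\mu E\,\partial_\nu E)$ for $\mu,\nu\in\{0,3\}$. At order $f_1f_2$ they are solved by
$\psi=-\frac18{\rm tr}(E_1E_2)f_1f_2$. The coefficients of $f_1f_2$ in the two terms of Eq.~(\ref{I2}) are then
\begin{align*}
h_{uu}:&\quad uE_1E_2u-\tfrac14x^2\,{\rm tr}(E_1E_2),\\
{\cal F}\cdot\partial_\tau^{-2}{\cal F}:&\quad -2\,uE_1E_2u-(uE_1u)(uE_2u)/x^2 ,
\end{align*}
and their sum gives
\begin{equation}\label{V2}
V=-\frac{m}{8x^2}\,{\rm tr}\left(E_1TE_2T\right).
\end{equation}
Canonically normalized gravitons have ${\rm tr}\,E_1^2={\rm tr}\,E_2^2=32\pi G$. Eqs.~(\ref{V1}) and (\ref{V2}) are the
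heavy-mass Compton amplitudes \cite{heft} in a convenient frame.

\subsection{The loop integration}

By sec.3 we may use the Feynman gauge. Apart from scaleless tadpoles, the one-loop diagrams for $K$ combine into an integral
\begin{equation}\label{loop}
K^{(1)}=\int\frac{d^Dk}{(2\pi)^D}\,\frac{{\cal N}(k)}{k^2(q-k)^2},
\end{equation}
where ${\cal N}$ is a polynomial in $k$ divided by powers of $u\cdot k$ and $v\cdot k$.

Write $k=q/2+\kappa e+k_\perp$. Both $\kappa$ and $k_\perp^2+q^2/4$ are combinations, with polynomial coefficients, of $k^2$ and $(q-k)^2$.
A term in which either denominator is cancelled is scaleless, because $u\cdot q=v\cdot q=0$. We may therefore set $\kappa=0$ in ${\cal N}$.
What remains is a sum of terms $|k_\perp|^pf(n)$, where $n=k_\perp/|k_\perp|$ and $f(-n)=(-1)^pf(n)$. For odd $p$ the angular integral
vanishes. For even $p$, of either sign, we may replace $k_\perp^2$ by $-q^2/4$, which turns $k$ into $k_1$ of Eq.~(\ref{cut}). Hence, with a bar denoting the average over $n$,
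\begin{equation}\label{bubble}
K^{(1)}={\cal B}\;\overline{{\cal N}(k_1)},\qquad
{\cal B}=\int\frac{d^Dk}{(2\pi)^D}\frac1{k^2(q-k)^2}\to{\rm const}-\frac{\ln q^2}{16\pi^2}.
\end{equation}
The average is finite at $D=4$ for $u\ne\pm v$. It is also finite if $u$ is first integrated against a smooth function, as it is in Eq.~(\ref{normal}).

At $k=k_1$ both lines are on shell and the cutting rule applies \cite{cutting}: the ghosts cancel the unphysical
polarizations, and the numerator is a product of tree amplitudes summed over physical states. The rule rests on the
tree-level Slavnov identities, which hold because $sI_d=sI_s=0$. Thus ${\cal N}(k_1)=-\frac\hbar2\sum VV'$, the factor coming from
the expansion of $\frac\hbar2{\rm Tr}\ln(k^2+V+V')$. The source amplitude $V'$ is taken at momenta $-k_{1,2}$, so that $x$ is replaced by $-x'$, where $x'=v\cdot n$.

In four dimensions $T=1+(1-x^2)\Theta$, where $\Theta$ is the reflection of the polarization plane about the direction of $u_i$.
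Let $\beta$ and $\beta'$ be the azimuths of $u$ and $v$ in this plane. Then
\[
{\rm tr}(TT')=2+2(1-x^2)(1-x'^2)\cos2(\beta-\beta').
\]
For gravitons $E_1E_2+E_2E_1$ is a multiple of the unit matrix, so
\[
{\rm tr}(E_1TE_2T)={\rm tr}(E_1E_2)+(1-x^2)^2\,{\rm tr}(E_1\Theta E_2\Theta).
\]
The map $E\mapsto\Theta E\Theta$ is a reflection of the two-dimensional space of polarizations, with axis at the angle $2\beta$. Both
polarization sums are therefore expressed through
\begin{equation}\label{Phi}
\Phi_\ell(\sigma)=\overline{\left[\frac{1+(1-x^2)^\ell(1-x'^2)^\ell\cos2\ell(\beta-\beta')}{(xx')^\ell}\right]} .
\end{equation}
Namely, $\overline{\sum VV'}$ equals $2g^4C_A\,Q\cdot Q'\,\Phi_1/q^2$ for $\ell=1$, and $32\pi^2G^2mM\,\Phi_2$ for $\ell=2$.
Adding the tree exchange, we obtain
\begin{align}
K&=\frac{g^2\,Q\cdot Q'}{q^2}\left[\sigma+\frac{\hbar g^2C_A}{16\pi^2}\,\Phi_1(\sigma)\ln q^2\right] &&(\ell=1),\label{K1}\\
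K&=-\frac{4\pi GmM\,(2\sigma^2-1)}{q^2}+\hbar G^2mM\,\Phi_2(\sigma)\ln q^2 &&(\ell=2),\label{K2}
\end{align}
up to one-loop terms without the logarithm.\footnote{In gravity these terms do not depend on $q$ and vanish away from the source.
In Yang-Mills theory they are proportional to $1/q^2$ and contain the usual infrared pole of infinite colored lines, so the regularization must be kept. They cannot cancel
the logarithm.}

\subsection{The spin expansion}

We now find the coefficients in $\Phi_\ell=\sum_Jc_JP_J(\sigma)$, the series being understood as a distribution.
Eq.~(\ref{Phi}) is the sum over $\lambda=0$ and $\lambda=2\ell$ of the averaged product of the function
$x^{-\ell}(1-x^2)^{\lambda/2}e^{i\lambda\beta}$ of $u$ with the conjugate function of $v$. Expand each in the harmonics $Y_{J\lambda}$ about the axis $n$.
The average of $Y_{J\lambda}(u)Y^*_{J'\lambda}(v)$ over the axis is $\delta_{JJ'}P_J(\sigma)/4\pi$. Therefore
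\begin{equation}\label{cJ}
c_J=(2J+1)\sum_{\substack{\lambda=0,\,2\ell\\ \lambda\le J}}\frac{(J-\lambda)!}{(J+\lambda)!}\,N_{\lambda,\ell}^2,\qquad
N_{\lambda,p}=\frac12\int_{-1}^1\frac{\Pi_\lambda(x)}{x^p}\,dx ,
\end{equation}
where $\Pi_\lambda=(1-x^2)^\lambda\,d^\lambda P_J/dx^\lambda$. By parity $c_J=0$ unless $J-\ell$ is even.

With $\Lambda_\lambda=(J-\lambda)(J+\lambda+1)$, the differentiated Legendre equation can be written in the two forms
\[
\Pi'_{\lambda+1}=-\Lambda_\lambda\Pi_\lambda,\qquad
\Pi_{\lambda+2}=2(\lambda+1)\,x\,\Pi_{\lambda+1}-\Lambda_\lambda(1-x^2)\,\Pi_\lambda .
\]
Moreover $\Pi_\lambda$ is orthogonal to all polynomials of degree less than $J-\lambda$. Dividing the second form by $x$ and
integrating, we get
\begin{equation}\label{rec}
N_{\lambda+2,1}=-\Lambda_\lambda N_{\lambda,1}\qquad(J\ge\lambda+2).
\end{equation}

For $\ell=1$ we need odd $J$. Clearly $N_{0,1}=1$ for $J=1$. For $J\ge3$ the three-term recurrence for $P_J$ gives
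$JN_{0,1}(J)=-(J-1)N_{0,1}(J-2)$, so $|N_{0,1}|=(J-1)!!/J!!$. By Eq.~(\ref{rec}), $N_{2,1}=-J(J+1)N_{0,1}$. Thus
in Yang-Mills theory $c_1=3$, and
\begin{equation}\label{c1}
c_J=(2J+1)\left[\frac{(J-1)!!}{J!!}\right]^2\left[1+\frac{J(J+1)}{(J-1)(J+2)}\right],\qquad J=3,5,\dots
\end{equation}

For $\ell=2$ we need even $J$. For $J=0$ the finite part is $N_{0,2}=-1$. For $J\ge2$, integration by parts and
$\int_{-1}^1xP_J'\,dx=2$ give
\[
N_{0,2}=-1+\frac12\int_{-1}^1\frac{P_J'}{x}\,dx=N_{1,1}.
\]
Since $\Pi_1=J(P_{J-1}-xP_J)$, this equals $JN_{0,1}(J-1)$, so $|N_{0,2}|=J!!/(J-1)!!$. For $J\ge4$ another integration by parts and
Eq.~(\ref{rec}) give $N_{4,2}=-\Lambda_3N_{3,1}=\Lambda_3\Lambda_1N_{0,2}$. Thus in gravity $c_0=1$, $c_2=20$, and
\begin{equation}\label{c2}
c_J=(2J+1)\left[\frac{J!!}{(J-1)!!}\right]^2\left[1+\frac{(J-3)(J-1)(J+2)(J+4)}{(J-2)J(J+1)(J+3)}\right],\quad J=4,6,\dots
\end{equation}

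All the coefficients (\ref{c1}) and (\ref{c2}) are positive, the first being $c_3=308/45$ and $c_4=3392/35$. Hence $\Delta\neq0$.
Nor can the readings be reproduced by changing the coupling of the particle or by adding fields. Indeed, any covariant linear coupling of a spinless particle to a tensor
field of rank $p$, with any number of derivatives, commutes with the rotations about $q$, and so produces only spins $J\le p$.
Quantum matter which does not couple directly to the particles does not help either. At one loop it enters through the vacuum polarization and changes only the
terms with $J\le\ell$.

This answers the third question. \emph{In non-abelian Yang-Mills theory and in Einstein gravity no gauge field, and no finite set of tensor
fields, reproduces the one-loop readings of all infinitely weak classical point particles. The particles measure
the infinite sequence (\ref{tower}), with weights (\ref{c1}) or (\ref{c2}).} For an abelian algebra, on the other hand, the action (\ref{I1}) is exactly linear
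in $A$, and the mean field reproduces the readings of heavy charges to all orders.

The effective field of sec.4 is given by the terms with $J\le\ell$. In Yang-Mills theory its logarithmic part is obtained by multiplying the classical field by
$1+3\,(\hbar g^2C_A/16\pi^2)\ln q^2$. In gravity $c_0+c_2P_2=30\sigma^2-9$. Comparing Eq.~(\ref{K2}) with the linear term of Eq.~(\ref{I2}), we find
the one-loop correction
\[
\bar h^{(1)}_{\mu\nu}(q)=2\pi\delta(v\cdot q)\;2\hbar G^2M\left(30\,v_\mu v_\nu-9\,\delta_{\mu\nu}\right)\ln q^2 .
\]
The three-dimensional Fourier transform of $\ln q^2$ is $-1/2\pi r^3$. In Lorentzian signature, to first order in $M$ and $\hbar$,
\begin{equation}\label{metric}
d\bar s^2=-\left(1-\frac{2GM}{r}-\frac{21\,\hbar G^2M}{\pi r^3}\right)dt^2
+\left(1+\frac{2GM}{r}+\frac{9\,\hbar G^2M}{\pi r^3}\right)d{\bf y}^2 .
\end{equation}

\subsection{Comparison with scattering amplitudes}

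The functions $\Phi_\ell$ can also be found in closed form. We have
$\sqrt{(1-x^2)(1-x'^2)}\cos(\beta-\beta')=\sigma-xx'$, so the numerator in Eq.~(\ref{Phi}) is a polynomial in $x,x'$.
With $L=\arcsin\sigma/\sqrt{1-\sigma^2}$, the singular averages are\footnote{For the first two, average over a Gaussian vector $k\perp q$ instead of $n$.
From $1/X=\int_0^\infty\sin(aX)\,da$, the average of $1/[(u\cdot k)(v\cdot k)]$ is
$\int_0^\infty\!\int_0^\infty e^{-(a^2+a'^2)/2}\sinh(\sigma aa')\,da\,da'=L$, and that of its square is $dL/d\sigma$. The radial moments of
$|k|^{-2}$ and $|k|^{-4}$, continued to three dimensions, are $1$ and $-1$.}
\[
\overline{(xx')^{-1}}=L,\quad \overline{(xx')^{-2}}=-\frac{dL}{d\sigma},\quad \overline{x'/x}=\sigma,\quad
\overline{x^{-2}}=-1,\quad \overline{x'^2/x^2}=2\sigma^2-1 .
\]
They give, for $|\sigma|<1$,
\begin{equation}\label{closed}
\Phi_1=2\sigma^2L-\frac53\,\sigma,\qquad
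\Phi_2=-2\,\frac{d}{d\sigma}\left[(2\sigma^2-1)^2L\right]+\frac{31-138\,\sigma^2}{15}.
\end{equation}

Real particles with relative rapidity $\chi$ correspond to $\sigma=\cosh\chi$, where ${\rm Re}\,L=-\chi/\sinh\chi$. As $\chi\to0$,
${\rm Re}\,\Phi_1\to-11/3$, so the gauge dependent coefficient in Eq.~(\ref{frozen}) is replaced by that of the running coupling.
The function ${\rm Re}\,\Phi_2$ reproduces the full velocity dependence of the order $G^2\hbar$ potential obtained from the
scattering amplitude, Eq.~(4.6) of \cite{jps}. At small velocity
\begin{equation}\label{slow}
{\rm Re}\,\Phi_2=\frac{41}{5}+\frac{386}{15}\sinh^2\chi+\frac{712}{105}\sinh^4\chi+\dots
\end{equation}
The first term is the correction $-41\hbar G^2mM/10\pi r^3$ of \cite{bdh}. It arises here from classical bodies, so its
difference from the frozen value $17/20$ \cite{dms} is due to their recoil and not to their quantization. A metric
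can contribute only a constant and a multiple of $\sinh^2\chi$ to Eq.~(\ref{slow}). For real particles, therefore, the failure of the metric description appears in
${\rm Re}\,\Phi_2$ at the fourth power of the velocity.

\section{Discussion and Conclusion}

The program of \cite{dm,kp} rests on two expectations: that a classical device is insensitive to the gauge of the
quantum fluctuations, and that all devices see one field. We have shown that the first is true exactly, once the source and the device follow
their classical equations in the fluctuating field. The second is false in Yang-Mills theory and in gravity. Since it fails at first order in the
strength of the device, it cannot be restored by higher orders in that strength.

A gauge independent effective field nevertheless exists for every complete family of devices. It is the extremal of the EA (\ref{Gamma}), and it coincides with the field
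sought in \cite{kp} whenever the latter exists. For point particles with time-symmetric boundary conditions the measure on the family is fixed by Euclidean invariance, and the result for a point mass is
Eq.~(\ref{metric}). This metric is the part of the measured field with $J\le2$. The motion of an individual particle involves
the higher fields (\ref{tower}) as well.

The results of secs.3 and 4 are identities of regularized perturbation theory. They do not assert that the readings of every idealized device stay finite when the
regularization is removed; infinite colored lines are an example where they do not. The explicit formulas of sec.5 hold at one loop and to first
order in the source. The higher loop corrections to the weights $c_J$, and their values for spinning particles, remain to be calculated.

\end{document}
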